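\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\enc}[2]{\langle #1\rangle_{#2}}

\title{A Short Proof that Lipschitz Robustness of
Finite-state Transducers is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A transducer is $K$-robust if it stretches distances between words by a
factor of at most $K$. Henzinger, Otop and Samanta proved that this property
is undecidable for deterministic transducers, using two weighted distances
designed for their reduction. We give a shorter proof, from the acceptance
problem for queue automata, that uses no weights. It yields a stronger
theorem: the problem is undecidable when both distances merely count
mismatched positions. This holds for every fixed $K$, and for finite as well
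as infinite words.
\end{abstract}

\section{Introduction}

A system that works on noisy data should not turn a few errors in its input
into many errors in its output. For finite-state transducers, Henzinger, Otop
and Samanta~\cite{HOS14} expressed this requirement as Lipschitz continuity
with a given constant $K$, and called it \emph{$K$-robustness}. Their leading
result, which motivates the restricted classes they study, is that
$1$-robustness of deterministic transducers cannot be decided.

Their proof starts from the Post Correspondence Problem (PCP), and most of
its work goes into the distances. A four-case table of output penalties makes
agreement between letters more expensive than disagreement. A five-case table
of input penalties, which depends on the instance and has infinite entries,
excludes unwanted pairs of inputs and accounts for the lengths of the PCP
words. An end marker and a count of agreeing positions then identify the
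violations of robustness with the solutions of the instance.

In this paper, we dispense with both tables, the end marker and the count of
agreements. The only distance we use is the number $d(u,v)$ of positions at
which $u$ and $v$ differ, where a missing letter counts as a difference. This
distance can already test for prefixes. Let $\overline{v}$ be the bitwise
complement of $v$. For bit strings with $|v|\le|u|$,
\begin{equation}\label{eq:prefix}
d(u,\overline{v})=|u| \quad\Longleftrightarrow\quad
v\text{ is a prefix of }u,
\end{equation}
because a bit differs from $\overline{b}$ exactly when it equals $b$. For
example, $d(0110,\overline{01})=4$, whereas $d(0110,\overline{00})=3$.

A prefix test is all that is needed to check a computation with a queue: the
word removed must be a prefix of the word inserted. Moreover, a queue
automaton can be padded so that all its steps insert equally many letters.
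There are then no varying lengths for weights to account for.

Sections~\ref{sec:prelim} and~\ref{sec:problem} fix the definitions.
Section~\ref{sec:main} contains the proof, followed by a consequence for the
synchronized transducers of~\cite{HOS14}. Section~\ref{sec:related} discusses
earlier work and the ideas taken from it, and Section~\ref{sec:conclusion}
concludes.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Finite-state Transducers.}
A \emph{deterministic transducer} $\T$ is a deterministic finite automaton
over an input alphabet $\Sigma$, with a partial transition function, in which
each transition reads one letter and writes a possibly empty word over an
output alphabet $\Gamma$. Finite words are accepted by final state, and
infinite words by the B\"uchi condition. The accepted words form the domain
$\mathrm{dom}(\T)$. For $s\in\mathrm{dom}(\T)$, we let $\T(s)$ be the word
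written while reading $s$.

\medskip\noindent\textbf{Queue Automata.}
A \emph{queue automaton} $\M$ has finitely many states, among them an initial
and a final one, a finite set $E$ of edges between states, and a nonempty
initial queue content $z$. Each edge $e$ carries a letter $r(e)$ and a word
$w(e)$. An edge $e$ leaving the current state can be executed if the queue
begins with $r(e)$. That letter is then removed, and $w(e)$ is appended at
the back. We say that $\M$ \emph{accepts} if some execution reaches the final
state.

A \emph{path} is a word $x\in E^*$ that leads from the initial to the final
state in the underlying graph, whether or not it can be executed. We extend
$r$ and $w$ to $E^*$ by concatenation. Our undecidability proof uses only the
following classical fact.

\begin{lemma}[see \cite{SS63,Kozen97}]\label{lem:queue}
It is undecidable whether a given queue automaton accepts.
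\end{lemma}

\noindent
This is a form of the halting problem: a queue automaton can store a Turing
machine configuration, followed by a separator, and replace it with its
successor in one pass through the queue.

\medskip\noindent\textbf{Similarity Functions.}
To compare two words, extend the shorter one with a special letter $\#$ to
the length of the longer. The \emph{Manhattan distance} $d(u,v)$ is the
number of positions at which the resulting words differ. For infinite words
it may be $\infty$. A \emph{generalized} Manhattan distance charges each
mismatch a penalty given by a metric on letters. Thus $d$ is the special case
in which every mismatch costs $1$.

\section{Problem Definition}\label{sec:problem}

\begin{definition}[$K$-Robustness \cite{HOS14}]
Let $K>0$ be rational, and let $d_\Sigma$ and $d_\Gamma$ be symmetric
functions from pairs of input words and pairs of output words, respectively,
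to $\mathbb{Q}_{\ge0}\cup\{\infty\}$. A deterministic transducer $\T$ is
\emph{$K$-robust} w.r.t.\ $d_\Sigma,d_\Gamma$ if
\[
d_\Gamma(\T(s),\T(t))\le K\,d_\Sigma(s,t)
\]
for all $s,t\in\mathrm{dom}(\T)$ with $d_\Sigma(s,t)<\infty$.
\end{definition}

In the undecidability theorem of~\cite[Sec.~5]{HOS14}, an instance consists
of $\T$ and two generalized Manhattan distances. From now on we fix
$d_\Sigma=d_\Gamma=d$. This restricts the instances, so undecidability in our
setting implies that theorem.

\section{Deterministic Transducers}\label{sec:main}

\begin{theorem}\label{thm:main}
No algorithm decides whether a given deterministic transducer on finite words
is $1$-robust w.r.t.\ the Manhattan distance.
\end{theorem}

\begin{proof}
From a queue automaton $\M$ we construct a transducer $\T$ that fails to be
$1$-robust iff $\M$ accepts. Lemma~\ref{lem:queue} then gives the theorem.

\smallskip\noindent\emph{Padding.}
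Give $\M$ a new blank letter and, at every state, a loop that removes a blank
and appends nothing. Then pad all words $w(e)$, including those of the new
loops, with blanks to one positive length. Acceptance is unchanged, since a
blank at the front can always be discarded and has no other effect. Now the
queue never runs empty. So, once the first $i-1$ edges of a path $x$ have
been executed, the letter at the front is the $i$th letter of $z\,w(x)$.
Hence
\begin{equation}\label{eq:accept}
\M\text{ accepts}\quad\Longleftrightarrow\quad
r(x)\text{ is a prefix of }z\,w(x)\text{ for some path }x.
\end{equation}
Replace the queue letters by distinct bit strings of one length $\ell\ge2$,
which preserves the prefix relation. Then $|z|\ge2$, all $r(e)$ have length
$\ell$, and all $w(e)$ have one length $k\ge\ell$.

\smallskip\noindent\emph{The transducer.}
The input alphabet is $E\cup\{0,1\}$. The domain of $\T$ consists of the
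words
\[
\enc{x}{p}=p^{|z|-1}\,(p\,e_1)^k\cdots(p\,e_n)^k,
\]
where $x=e_1\cdots e_n$ is a path and $p\in\{0,1\}$ is a \emph{polarity}. The
outputs are
\[
\T(\enc{x}{0})=z\,w(x),\qquad \T(\enc{x}{1})=\overline{r(x)}.
\]
This is done deterministically. The transducer learns $p$ from the first
letter, on which it writes $z$ if $p=0$. It checks the format and the path in
its finite control, and writes $w(e)$ or $\overline{r(e)}$ for each block
$(p\,e)^k$.

\smallskip\noindent\emph{Correctness.}
Inputs $\enc{x}{p}$ and $\enc{y}{p}$ of equal polarity never violate
$1$-robustness. Their blocks are aligned, as are those of their outputs, so
each position at which $x$ and $y$ differ adds at least $k$ to the input
distance and at most $k$ to the output distance.

Now let $s=\enc{x}{0}$ and $t=\enc{y}{1}$, and put
$N=|z|+k\max(|x|,|y|)$. The inputs differ at all $N-1$ polarity positions,
and both outputs have length at most $N$. Thus
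\[
d(s,t)=N-1+k\,d(x,y),\qquad d(\T(s),\T(t))\le N.
\]
So $s,t$ violate $1$-robustness iff $x=y$ and
$d\bigl(z\,w(x),\overline{r(x)}\bigr)=N=|z\,w(x)|$. By \eqref{eq:prefix}
and~\eqref{eq:accept}, such a pair exists iff $\M$ accepts. \qed
\end{proof}

The result of~\cite{HOS14} is also asserted for every fixed $K$ and for
infinite words. Both extensions hold without changing the distance.

\begin{corollary}
For each fixed rational $K>0$, $K$-robustness of deterministic transducers
w.r.t.\ the Manhattan distance is undecidable, both on finite and on infinite
words.
\end{corollary}

\begin{proof}
Let $K=a/b$ with positive integers $a,b$. Modify $\T$ so that it expects each
input letter $b$ times in a row and writes each output letter $a$ times.
Input distances are multiplied by $b$ and output distances by $a$. So the new
transducer $\T'$ is $K$-robust iff $\T$ is $1$-robust.

For infinite words, treat $\#$ as an ordinary letter. Add a state $q_\#$ to
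$\T'$, with a transition reading and writing $\#$ from each accepting state,
and from $q_\#$ itself, to $q_\#$. Make $q_\#$ the only accepting state. The
resulting transducer maps $s\#^\omega$ to $\T'(s)\#^\omega$, and
$d(u\#^\omega,v\#^\omega)=d(u,v)$ for all finite $u,v$. \qed
\end{proof}

\subsection{A Consequence for Synchronized Transducers}

A transducer $\T$ is \emph{synchronized} if some finite automaton
$\mathcal{A}_\T$, reading two words in parallel, recognizes the pairs
$(s,\T(s))$. If we start from a queue of constant length, our construction
gives a lower bound for this class. The proof is in the appendix, and nothing
above depends on it.

\begin{proposition}\label{prop:pspace}
Checking $2$-robustness of deterministic synchronized transducers on finite
words w.r.t.\ the Manhattan distance is \textsc{PSpace}-hard.
\end{proposition}

The decision procedure for synchronized transducers
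in~\cite[Sec.~4]{HOS14} covers the Manhattan distance, and is stated to run
in time polynomial in the size of $\T$. By Proposition~\ref{prop:pspace},
that bound would imply $\textsc{P}=\textsc{PSpace}$. The procedure operates
on $\mathcal{A}_\T$, and its running time should be measured in the size of
that automaton. For letter-to-letter transducers the distinction disappears.

\section{Related Work}\label{sec:related}

Samanta, Deshmukh and Chaudhuri~\cite{SDC13} gave decision procedures for
robustness when the input perturbation is bounded. The undecidability of the
unbounded problem is due to Henzinger, Otop and Samanta~\cite{HOS14}, and
theirs is the only earlier proof we know. Later work on timed
systems~\cite{HOS15} and on distances between
transducers~\cite{AMS24,DHJV26} quotes their result. We are not aware of an
earlier proof for the unweighted distance.

We keep two ideas from~\cite{HOS14}. A candidate solution is presented to the
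transducer in two polarities, and the distance between the two copies is set
one below the output distance that signals a solution.

Describing a queue computation by comparing the word removed with the word
inserted goes back to Post~\cite{Post46}, who derived the undecidability of
PCP from his normal systems in this way; see also Halava and
Harju~\cite{HH20}. Our reduction thus starts one step before PCP. Padding
with blanks and block coding are standard devices. What we add is their
combination with the prefix test~\eqref{eq:prefix}, which makes weights
unnecessary.

\section{Conclusion}\label{sec:conclusion}

We showed that robustness of deterministic transducers is undecidable when
perturbation is measured by counting mismatches. The transducer in the proof
has two branches, each of which writes at a constant rate and is $1$-robust
by itself. Comparing one branch with the other is enough to check the
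computations of a queue automaton.

\appendix
\section{Proofs}

\begin{proof}[of Proposition~\ref{prop:pspace}]
Deciding whether a given linear bounded automaton accepts a given word is
\textsc{PSpace}-complete~\cite{GJ79}. Suppose the tape has $c\ge2$ cells,
including the end markers. A queue automaton can store this tape cyclically,
with the scanned cell at the front. To move right, it removes the scanned
symbol and appends the new one. To move left, it does the same and then
copies $c-2$ further symbols from front to back, counting them in its states.
This queue automaton has polynomial size. Every edge appends exactly one
letter, so no padding is needed and $k=\ell$.

Construct $\T$ as in Theorem~\ref{thm:main}, and let $\T'$ write each output
letter of $\T$ twice. This takes polynomial time. Then $\T'$ is $2$-robust
iff $\T$ is $1$-robust, that is, iff the linear bounded automaton does not
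accept.

On each input block of $2k$ letters, $\T'$ writes $2k$ letters. Hence, at
every point of a run, the numbers of letters read and written differ by at
most $2|z|+2k$. A finite automaton reading $(s,s')$ in parallel can therefore
simulate $\T'$ on $s$ and compare its output with $s'$, using a buffer of
that length. So $\T'$ is synchronized. Since \textsc{PSpace} is closed under
complement, the proposition follows. \qed
\end{proof}

\end{document}
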